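# Reaching the Kesten–Stigum Threshold with Arbitrary and Unknown Edge Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider community detection when each pair among $n$ vertices reports an observation whose law depends on the two hidden communities. The number of communities is fixed, while the laws are arbitrary and may vary with $n$. To an observation $y$ we attach a matrix-valued score $S(y)$, and we set $\rho=n\|\mathbb E\,S\otimes S\|_{\rm op}$. We prove that weak recovery and strong detection are possible in polynomial time whenever $\rho\ge1+\varepsilon$, at every density and without regularity assumptions. This matches Kunisky's lower bound for tests of low coordinate degree. It improves on the best condition for scalar edge weights by a factor that can be arbitrarily large.

The same threshold is attained without knowing the laws, both for bounded alphabets and for real weights with approximately piecewise monotone likelihood ratios.

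## 1 Introduction and main result

Let $x_1,\dots,x_n\in[k]$ be hidden labels, drawn independently from a law $\pi$ with $\min_a\pi_a\ge\pi_0>0$. Given $x$, we observe independent variables
$$Y_{ij}\sim P_{x_ix_j},\qquad i<j,\tag{1}$$
in a measurable space $\mathcal Y$. To allow directed data, we fix a measurable involution $y\mapsto y^*$, put $Y_{ji}=Y_{ij}^*$, and assume that it maps $P_{ab}$ to $P_{ba}$. Undirected data have $y^*=y$. Only $k$ and $\pi_0$ are held fixed as $n\to\infty$.

Write $\Omega_a=\{i:x_i=a\}$. *Weak recovery* asks for a set $A\subseteq[n]$ whose advantage
$$\operatorname{adv}(A)=\frac1n\sum_a\Big||A\cap\Omega_a|-\frac{|A||\Omega_a|}{n}\Big|$$
stays bounded away from zero. If $\operatorname{adv}(A)\ge\delta$, then $A$ contains fractions of two communities that differ by at least $\delta$.

Sparse, weighted, multilayer and directed block models are instances of (1). So are synchronization over finite groups and spiked Wigner models with discrete priors. Their thresholds have been established one family at a time, which raises the following question.

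> *Is there one threshold that efficient algorithms reach in every model (1), and can they reach it without knowing the laws?*

Montanari, Ruan and Yan [MRY18] treated the analogous question for a low-rank matrix in additive noise. They replace each entry by its score before applying a spectral method. They calibrate the score on the entries themselves, since one entry carries almost no signal. We carry this idea to (1), where the score becomes a matrix. Let
$$P=\sum_{a,b}\pi_a\pi_bP_{ab},\qquad q_{ab}=\frac{dP_{ab}}{dP},\qquad \varphi=(\sqrt{\pi_a})_{a\le k},$$
and define
$$S(y)_{ab}=\sqrt{\pi_a\pi_b}\,\big(q_{ab}(y)-1\big),\qquad \rho=n\,\big\|\mathbb E_P[S\otimes S]\big\|_{\rm op}.\tag{2}$$

Here is the heuristic behind (2). Suppose the model is *balanced*, meaning $S\varphi=0$. Along a path with observations $y_1,\dots,y_\ell$, the likelihood ratio of the end labels $(a,b)$ is
$$1+(\pi_a\pi_b)^{-1/2}\big(S(y_1)\cdots S(y_\ell)\big)_{ab}.$$
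The second moment of this product is governed by $(\mathbb E_PS\otimes S)^\ell$, and about $n^\ell$ paths leave each vertex. Information should therefore propagate when $\rho>1$. Our first theorem confirms this, and does not require balance.

**Theorem 1.** *For all $k,\pi_0$ and $\varepsilon\in(0,1)$ there are $\delta>0$ and a randomized polynomial-time algorithm with the following property. For every sequence of models (1) with $\rho\ge1+\varepsilon$, given $Y$ and the function $S$, it returns $A$ with*
$$\mathbb P\big(\operatorname{adv}(A)\ge\delta\big)\to1 .$$
*It also distinguishes (1), with vanishing error probabilities, from i.i.d. observations with any $*$-invariant law.*

The second theorem removes the knowledge of $S$.

**Theorem 2.** *For all $k,\pi_0,\varepsilon$ there are $\delta,\eta>0$ such that, for every $B$, the guarantees of Theorem 1 are achieved in polynomial time without knowledge of $\pi$ or the $P_{ab}$ in each of the following cases.*

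*(a) $\mathcal Y$ is a given alphabet with at most $B$ letters and a given involution.*

*(b) $\mathcal Y=\mathbb R$, $y^*=y$, and each $S_{ab}$ lies within $\eta\sqrt{\rho/n}$, in $L^2(P)$, of a function that is monotone on each of $B$ intervals partitioning $\mathbb R$. In this case the algorithm uses only the ranks of the observations.*

The constant $1$ is sharp for a standard class of tests. A function has *coordinate degree* at most $D$ if it is a sum of functions of at most $D$ observations each. It *strongly separates* two laws if the difference of its means dominates both standard deviations.

**Theorem 3.** *Let $\pi$ be uniform and $S\varphi=0$. If $\rho\ge1+\varepsilon$, a function of coordinate degree $O(\log n)$ strongly separates (1) from i.i.d. observations with law $P$. If $\rho\le1-\varepsilon$, no function of coordinate degree $O(n/\log n)$ does.*

The second assertion is Kunisky's lower bound for marginal order two [Kun24], whose characteristic matrix equals $(k^2/2)\,\mathbb E_P[S\otimes S]$. We prove the first.

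**Remark 1.** We claim no hardness for general algorithms when $\rho<1$. In some models exponential-time methods succeed there [AS18]. We optimize neither $\delta$ nor the exponent of the running time. Real arithmetic, evaluation of the supplied functions and singular value decompositions are treated as primitives.

Section 2 discusses earlier work and Section 3 gives the algorithm. Section 4 works out examples. Section 5 reduces the theorems to five lemmas, which are proved in the appendices.

## 2 Related work

For sparse unlabelled graphs, the Kesten–Stigum threshold was predicted in [DKMZ11] and reached in [Mas14, MNS18, BLM18, AS18]. Heimlicher, Lelarge and Massoulié [HLM12] conjectured the threshold for two symmetric communities with edge labels, and proposed richer models as the next step.

The closest algorithmic result is by Stephan and Massoulié [SM20]. They proved the achievability part of that conjecture using a non-backtracking matrix with scalar weights, for known laws and degrees $n^{o(1)}$. They left the optimal threshold for general labelled models open, and stated a conjecture for $k$ symmetric communities. Section 4.2 shows that no choice of scalar weights makes their criterion reach $\rho=1$ in general. On the other side, Kunisky [Kun24] proved the lower bound quoted above, observed that it is often tight, and left its tightness in general open. Theorems 1 and 3 settle this for the pairwise models (1).

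Recent sharp results concern particular families: contextual multilayer graphs [GHL26], multi-view Gaussian spikes [YSL26], and non-uniform hypergraphs with scalar weights [FSZ26]. We do not treat hyperedges. For unknown weight distributions, Xu, Jog and Loh [XJL20] obtain optimal error rates by discretization, in the regime where consistent recovery is possible.

The entrywise score appears in [LKZ15, PWBM18], and its adaptive use in [MRY18]. Self-avoiding walks were introduced to this problem in [Mas14]. Their computation by colour coding [AYZ95], and the use of held-out edges, follow Hopkins and Steurer [HS17]. Non-backtracking operators with matrix coefficients are used, for another purpose, in [BC19]. Our approximation of monotone functions adapts Birgé's geometric partition [Bir87]. The new elements are moment bounds for non-commuting, approximately specified scores at every density, and a polynomial-size family of such scores that always contains a good one.

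## 3 Construction of the adaptive estimator

The algorithm takes a finite *dictionary* $\mathcal D$ of functions $\mathcal Y\to[-1/\pi_0,1/\pi_0]$. Put $\tau=\varepsilon/4$ and $\theta=(1+\varepsilon/4)^{-1}$. Let $\ell=O(\log n)$ be the smallest odd integer with $\theta^\ell\le n^{-2}$. Paths are always self-avoiding and directed.

1. **Hold out.** Select each unordered pair independently with probability $\tau$. Let $H$ contain both orientations of the selected pairs.

2. **Form candidate scores.** For every $k\times k$ array $G$ of elements of $\mathcal D$, let $G^{\rm s}(y)=(G(y)+G(y^*)^{\mathsf T})/2$. Obtain $G^{\rm c}(y)$ from $G^{\rm s}(y)$ by capping its singular values at $1$. A *candidate* $F$ is $G^{\rm s}$ or $G^{\rm c}$ minus a constant symmetric matrix with entries in $n^{-2}\mathbb Z\cap[-1/\pi_0,1/\pi_0]$. Thus $F(y^*)=F(y)^{\mathsf T}$. Let $\mathcal G$ be the set of entries of all candidates.

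3. **Sum over paths.** For a candidate $F$, put $F_{uv}=F(Y_{uv})\mathbf 1\{(u,v)\notin H\}$, and let $F_\gamma$ be the ordered product of these matrices along a path $\gamma$. Draw $\lceil ne^{\ell+1}\rceil$ independent uniform colourings of $[n]$ with $\ell+1$ colours. For $\gamma$ of length $\ell$, let $\omega_\gamma$ be the number of colourings giving its vertices distinct colours, divided by the mean of that number. For $\alpha,\beta\in[k]$, compute the *path matrix*
$$Z_{ij}=\sum_{\gamma:\,i\to j,\ |\gamma|=\ell}\omega_\gamma\,(F_\gamma)_{\alpha\beta}.$$

4. **Sum over neighbours.** Also compute the *degree matrix* $Z_{ij}=\mathbf 1\{i\le n/2\}\sum_{v>n/2}(F_{iv})_{\alpha\beta}$.

5. **Round.** Take a singular value decomposition of every matrix from steps 3 and 4. Let $\mathcal L$ consist of $[n]$ and all sets $\{i:u_i>t\}$ and $\{i:u_i<t\}$, where $u$ is a left or right singular vector and $t\in\mathbb R$.

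6. **Validate.** For $A,A'\in\mathcal L$ and $g\in\mathcal G$, put $\hat p=|H\cap(A\times A')|/|H\cap([n]\times A')|$, with $0/0=0$, and
$$\Delta(A,A',g)=\frac{\big|\sum_{(i,j)\in H,\ j\in A'}(\mathbf 1_A(i)-\hat p)\,g(Y_{ij})\big|}{\big(n+\sum_{(i,j)\in H}g(Y_{ij})^2\big)^{1/2}}.$$
Return the set $A$ of a maximizing triple. Report structure if the maximum exceeds $n^{1/4}$.

**Remark 2.** For one colouring, the sum in step 3 takes $O(2^\ell n^3)$ operations, by dynamic programming over the start, the current vertex and the set of used colours. The running time is therefore polynomial in $n$ and $|\mathcal D|$.

Theorems 1 and 2 follow from the next statement.

**Theorem 4.** *There are $\eta,\delta>0$, depending only on $(k,\pi_0,\varepsilon)$, with the following property. Let $\mathcal D$ be deterministic, with $|\mathcal D|\le n^K$ for a fixed $K$. Suppose $\rho\ge1+\varepsilon$ and*
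$$\max_{a,b}\ \min_{f\in\mathcal D}\|S_{ab}-f\|_{L^2(P)}\le\eta\sqrt{\rho/n}.\tag{3}$$
*Then, with probability $1-o(1)$, the algorithm reports structure and $\operatorname{adv}(A)\ge\delta$. If instead all $P_{ab}$ coincide, it reports structure with probability $o(1)$. These probabilities are uniform over models and dictionaries.*

## 4 Special cases and additional results

### 4.1 Examples

**Sparse graphs.** Let $P_{ab}={\rm Bernoulli}(Q_{ab}/n)$, with mean degree $D$ in every community. Then $\rho\to\lambda_2^2/D$, where $\lambda_2$ is the second eigenvalue in modulus of $\operatorname{diag}(\pi)Q$. For finitely many such layers, with degrees $D_t$ and scores $S_t$ at an edge, $\rho\to\|\sum_tD_tS_t\otimes S_t\|_{\rm op}$. Theorem 2(a) applies with all parameters unknown.

**Symmetric labelled models.** Let $\pi$ be uniform, with $P_{aa}=P_{\rm in}$ and $P_{ab}=P_{\rm out}$ for $a\ne b$. Then $S=k^{-1}(q_{\rm in}-q_{\rm out})(I-\varphi\varphi^{\mathsf T})$, so
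$$\rho=\frac nk\int\frac{(dP_{\rm in}-dP_{\rm out})^2}{dP_{\rm in}+(k-1)\,dP_{\rm out}}.$$
In the sparse limit this is the threshold conjectured in [SM20]. We reach it with a different algorithm from the one proposed there.

**Additive noise.** Let $x_i$ be uniform signs and $Y_{ij}=t_nx_ix_j+W_{ij}$. If the noise is log-concave, the entries of $S$ are monotone. A single algorithm, with $B=1$, then reaches $\rho=1$ for all such noise laws, even if they depend on $n$. Gaussian noise of unit variance gives $\rho\sim nt_n^2$ as $t_n\to0$. Uniform noise on $[-\frac12,\frac12]$ has infinite Fisher information, and gives $\rho=2nt_n$ for $t_n\le\frac12$.

### 4.2 Scalar weights

In a balanced undirected model with scalar weight $f$, the informative eigenvalues of the mean matrix are those of $n\mathbb E_P[fS]$. The second-moment matrix has Perron root $n\mathbb E_Pf^2$. The criterion of [SM20] therefore requires
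$$\rho_{\rm sc}:=\sup_f\frac{n\|\mathbb E_P[fS]\|_{\rm op}^2}{\mathbb E_Pf^2}>1 .$$

**Proposition 5.** *For every $m\ge1$ there is a balanced model of bounded mean degree, with $k=2^m+1$ and any prescribed value of $\rho$, in which $\rho_{\rm sc}\le\rho/(m+1)$.*

*Proof.* Let $\sigma_x,\sigma_z$ be the real Pauli matrices. The matrices $J_j=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes I^{\otimes(m-j)}$ for $j\le m$, and $J_{m+1}=\sigma_z^{\otimes m}$, are anticommuting symmetric involutions. Regard them as acting on $\varphi^\perp\subset\mathbb R^k$, with $\pi$ uniform.

Take $2(m+1)$ edge labels, each of $P$-probability $D/(2(m+1)n)$, with scores $\pm J_j/k$. Give non-edges score $0$. Then $P_{ab}(y)=P(y)(1+kS_{ab}(y))$ defines valid laws with average $P$.

Each $J_j\otimes J_j$ has norm one and fixes the vectorized identity of $\varphi^\perp$, so $\rho=D/k^2$. Anticommutation gives $\|\sum c_jJ_j\|_{\rm op}=|c|$, hence $\sum_j(u^{\mathsf T}J_ju)^2\le1$ for unit $u$. By Cauchy–Schwarz, $\rho_{\rm sc}\le n\max_{|u|=1}\mathbb E_P(u^{\mathsf T}Su)^2\le\rho/(m+1)$. ∎

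Thus the scalar criterion already loses a factor of two with three communities.

### 4.3 Adaptation needs some restriction

Take two equal communities and an alphabet of $2n^6$ letters. Let $P_{\rm in}$ and $P_{\rm out}$ be uniform on complementary halves, so that $\rho=n$. If the halves are chosen at random, then with probability $1-o(1)$ no letter repeats. On this event the data are a uniform sequence of distinct letters, whatever $x$ is. No algorithm can therefore adapt to all laws.

## 5 Proof outline of Theorem 4

### 5.1 Notation

Constants $c,C>0$ depend only on $(k,\pi_0,\varepsilon)$, and $n$ is large. "Whp" means with probability $1-o(1)$. Write $\|G\|_2^2=\mathbb E_P\|G\|_F^2$, $\sigma=\sqrt{\rho/n}$ and $d(y)=S(y)\varphi$. The law $P$ is $*$-invariant and $q_{ab}\le1/(\pi_a\pi_b)$. Hence
$$|S_{ab}|\le\pi_0^{-1},\quad \mathbb E_PS=0,\quad S(y^*)=S(y)^{\mathsf T},\quad\varphi^{\mathsf T}S\varphi=0,\quad \sigma\le k/\pi_0 .$$
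Testing $\mathbb E_P[S\otimes S]$ against $\operatorname{vec}I$ gives $\|S\|_2^2\le k\sigma^2$. For scalar $g$, put $m_g(a,b)=\mathbb E_{P_{ab}}g-\mathbb E_Pg$. Then
$$|m_g(a,b)|\le C\sigma\|g\|_2,\qquad\sum_{a,b}\pi_a\pi_b\,m_g(a,b)=0.\tag{4}$$
Let $M^g_{ij}=\sigma^{-2}m_g(x_i,x_j)$ for all $i,j\in[n]$. This matrix has rank at most $k$. A *witness* is a pair $(Z,g)$, with $Z\neq0$ from step 3 or 4 and $g\in\mathcal G$, such that
$$\|g\|_2\le C\sigma,\qquad\langle Z,M^g\rangle\ge cn\|Z\|_F.$$

Appendix A fixes a constant $\zeta\in(0,1)$, and we take $\eta=\zeta/(4k)$. By (3), some array $G$ has $\|G^{\rm s}-S\|_2\le\|G-S\|_2\le\zeta\sigma/4$. For $G'\in\{G^{\rm s},G^{\rm c}\}$, subtracting the mean of $G'$, rounded to the grid, gives a candidate $F$ with
$$\|\mathbb E_PF\|_F\le kn^{-2},\qquad\|F-S\|_2\le\|G'-S\|_2+kn^{-2}.\tag{5}$$

### 5.2 Proof outline and key lemmas

The first step finds a witness. Both lemmas assume $\rho\ge1+\varepsilon$ and (3).

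**Lemma 1.** *If $\|d\|_2\le\zeta\sigma$, then whp a path matrix gives a witness.*

**Lemma 2.** *If $\|d\|_2>\zeta\sigma$, then whp a degree matrix gives a witness.*

The second step turns a witness into sets.

**Lemma 3.** *If $(Z,g)$ is a witness, some $A,A'\in\mathcal L$ satisfy $|\mathbf 1_A^{\mathsf T}M^g\mathbf 1_{A'}|\ge cn^2$.*

The third step controls the validation. Put $\nu_g=(n+n^2\|g\|_2^2)^{1/2}$ and
$$\Gamma(A,A',g)=\sum_{i\in[n],\,j\in A'}\big(\mathbf 1_A(i)-|A|/n\big)\,m_g(x_i,x_j).$$

**Lemma 4.** *In any model (1), whp all triples in $\mathcal L^2\times\mathcal G$ satisfy*
$$c\,|\Gamma|/\nu_g-C(\sqrt\rho+\log n)\ \le\ \Delta\ \le\ C|\Gamma|/\nu_g+C(\sqrt\rho+\log n).$$

*Proof of Theorem 4.* Take $A,A',g$ from Lemmas 1–3. The function $g^*(y)=g(y^*)$ belongs to $\mathcal G$, and $m_{g^*}(b,a)=m_g(a,b)$. Therefore
$$\sigma^2\mathbf 1_A^{\mathsf T}M^g\mathbf 1_{A'}=\Gamma(A,A',g)+\frac{|A|}n\Gamma(A',[n],g^*)+\frac{|A||A'|}{n^2}\sum_{i,j}m_g(x_i,x_j).$$
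By (4) and the law of large numbers, the last term is $o(n^2\sigma^2)$ whp. One of the two triples thus has $|\Gamma|\ge cn\rho$, while $\nu_g=\nu_{g^*}\le C\sqrt{n\rho}$. Lemma 4 gives $\max\Delta\ge c\sqrt{n\rho}$, so structure is reported.

Conversely, grouping the index $i$ by community and using (4), every triple satisfies
$$|\Gamma|\le n^2\operatorname{adv}(A)\max|m_g|\le C\operatorname{adv}(A)\,\nu_g\sqrt{n\rho}.$$
Applied to the maximizer, Lemma 4 now gives $\operatorname{adv}(A)\ge c-o(1)$. If all $P_{ab}$ coincide, then $\rho=\Gamma=0$ and $\max\Delta\le C\log n$ whp. ∎

### 5.3 Proof of Theorems 1 and 2

For Theorem 1, take $\mathcal D=\{S_{ab}\}$. For Theorem 2(a), take all functions with values in $n^{-1}\mathbb Z\cap[-1/\pi_0,1/\pi_0]$. This gives (3) because $\sigma\ge n^{-1/2}$.

For Theorem 2(b), append an independent uniform variable to each observation to break ties. Reserve $\lceil n^{0.9}\rceil$ vertices, and use the observations among them to build the dictionary.

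**Lemma 5.** *Fix $B$ and $\kappa\in(0,1)$. From the reserved observations one can construct a dictionary of size $n^{O(B/\kappa)}$, whose functions are evaluated by order comparisons, with the following property whp. For every $f$ bounded by $1/\pi_0$ and monotone on each of $B$ intervals, it contains $h$ with*
$$\|f-h\|_2^2\le48\kappa\|f\|_2^2+CBn^{-3/2}.$$

The remaining vertices form an independent model with the same $\sigma$ and with parameter $(1-o(1))\rho\ge1+\varepsilon/2$. Let $\eta$ in Theorem 2 be half the constant of Theorem 4 for $\varepsilon/2$. Truncating the approximants in (b) at $\pm1/\pi_0$ preserves their properties, and they have norm at most $C\sigma$. For a small constant $\kappa$, Lemma 5 therefore yields (3). Apply Theorem 4 conditionally on the reserved data. Restoring the reserved vertices changes the advantage by $o(1)$. ∎

## A Proof of Lemma 1 and Theorem 3

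### A.1 Choice of the candidate

In this subsection $C_0$ depends only on $(k,\pi_0)$. Let $T=\varphi\varphi^{\mathsf T}+S$, whose entries $\sqrt{\pi_a\pi_b}\,q_{ab}$ are nonnegative. Put $\bar d(y)=|d(y)|+|d(y^*)|$ and $w=1+\bar d/\sqrt{\pi_0}$, so that $\|\bar d\|_2\le2\zeta\sigma$.

Coordinatewise, $T\varphi\le w\varphi$ and $T^{\mathsf T}\varphi\le w\varphi$. Schur's test gives $\|T\|_{\rm op}\le w$. With $Q=I-\varphi\varphi^{\mathsf T}$, the identity $\varphi^{\mathsf T}S\varphi=0$ gives
$$S=QTQ+QS\varphi\varphi^{\mathsf T}+\varphi\varphi^{\mathsf T}SQ,\qquad\text{so}\quad\|S\|_{\rm op}\le w+\bar d.$$
Capping singular values at $1$ therefore moves $S$ by at most $C_0\bar d$ in Frobenius norm. Capping is a Euclidean projection, hence 1-Lipschitz, so $\|G^{\rm c}-S\|_2\le C_0\zeta\sigma$. In particular $\|\mathbb E_PG^{\rm c}\|_F\le C_0\zeta$. The candidate $F$ built from $G^{\rm c}$ in (5) thus satisfies
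$$\|F-S\|_2\le C_0\zeta\sigma,\qquad\sup_y\|F(y)\|_{\rm op}\le1+C_0\zeta .$$

Define
$$\Psi=(1-\tau)n\,\mathbb E_P[T\otimes F],\quad R=(1-\tau)n\,\mathbb E_P[w\,F\otimes F],\quad\lambda=\|\Psi\|_{\rm op},\quad r=\|R\|_{\rm op}.$$
The matrix $\Psi$ is symmetric, by $*$-invariance. We have $\mathbb E_P[T\otimes F]=\varphi\varphi^{\mathsf T}\otimes\mathbb E_PF+\mathbb E_P[S\otimes F]$, and
$$\mathbb E_P[(w-1)\|F\|_{\rm op}^2]\le C_0\|\bar d\|_2\|F\|_2\le C_0\zeta\sigma^2.$$
By (5) and Cauchy–Schwarz, both $\lambda$ and $r$ lie within $C_0\zeta\rho$ of $(1-\tau)\rho$. Since $(1-\tau)\rho\ge1+\varepsilon/2$, we can fix $\zeta$ so small that
$$r\le\theta\lambda^2,\qquad\sup_y\|F(y)\|_{\rm op}\le\theta\lambda,\qquad\lambda\ge\rho/2.\tag{6}$$

### A.2 Moments of products along paths

Consider a path $\gamma$ of length $t$ with end labels $a,b$. After averaging over its inner labels, its observations have density $(\pi_a\pi_b)^{-1/2}(T(y_1)\cdots T(y_t))_{ab}$ with respect to $P^{\otimes t}$. Writing $(\cdot)_{ab}$ for the $k\times k$ blocks of $\Psi^t$, we obtain
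$$\mathbb E[F_\gamma\mid a,b]=n^{-t}(\pi_a\pi_b)^{-1/2}(\Psi^t)_{ab}.\tag{7}$$
The density is at most $\pi_0^{-1}\prod_iw(y_i)$, so
$$\mathbb E[\|F_\gamma\|_F^2\mid a,b]\le\pi_0^{-1}n^{-t}\langle\operatorname{vec}I,R^t\operatorname{vec}I\rangle\le k\pi_0^{-1}(r/n)^t .$$
It follows that any product of $m\ge1$ entries of $F_\gamma$ has conditional expectation bounded in modulus by
$$C\,n^{-t}\lambda^{mt}\theta^{(m-1)t}.\tag{8}$$
For $m=1$ this is (7). For $m\ge2$, use (6) and $\|F_\gamma\|_{\rm op}^m\le(\theta\lambda)^{(m-2)t}\|F_\gamma\|_F^2$.

Now take $h\le4$ paths $\gamma_1,\dots,\gamma_h$ of length $\ell$, and put $X_\gamma=\lambda^{-\ell}F_\gamma$. Let their union have $v$ vertices and $e$ edges. Define its *excess* $\xi=e-v$ and its *overlap* $u=h\ell-e$. Call a vertex *special* if it is an endpoint of some $\gamma_p$ or has degree at least three, and let $s$ be the number of special vertices. There are at most $2h$ leaves, and $\sum(\deg-2)=2\xi$. Hence $s\le2\xi+4h$.

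The special vertices cut the union into at most $hs$ segments. A path that uses one edge of a segment traverses the whole segment. By self-avoidance, each segment has two distinct ends.

Condition on the labels of the special vertices. The segments are then independent. Expanding the matrix products at the special vertices produces at most $k^{hs}$ terms. In each term, a segment traversed $m$ times contributes $m$ entries of its matrix, since reversing a segment transposes that matrix. Apply (8) to every segment. For any function $\chi$ of the end labels with $|\chi|\le1$,
$$\Big|\mathbb E\Big[\chi\prod_{p\le h}(X_{\gamma_p})_{\alpha_p\beta_p}\Big]\Big|\le C^s\,n^{-e}\,\theta^{u}.\tag{9}$$

### A.3 Counting shapes

A *shape* is a tuple of paths up to relabelling of the vertices. It has at most $n^v$ realizations. The sum of (9) over these is at most $C^sn^{-\xi}\theta^u$, which we call the *weight* of the shape.

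To specify a shape, first record when, if ever, each path visits each special vertex. This has at most $(\ell+2)^{hs}$ outcomes and cuts the paths into at most $hs$ pieces. Then record which pieces traverse the same segment, in at most $(hs)^{hs}$ ways. Since $s\le h(\ell+1)$, there are at most $(C\ell)^{Cs}$ shapes with $s$ special vertices.

Using $s\le2\xi+16$ and $\ell=O(\log n)$, and summing a geometric series in $\xi$, we get for $\xi_0\in\{-1,1\}$:
$$\text{the shapes with }\xi\ge\xi_0\text{ and }u\ge u_0\text{ have total weight at most }n^{-\xi_0+o(1)}\theta^{u_0}.\tag{10}$$
Every connected union has $\xi\ge-1$.

### A.4 Correlation and norm

One colouring gives a path distinct colours with probability at least $e^{-(\ell+1)}$. By Chernoff's bound and a union bound over $n^{\ell+1}$ paths, whp all $\omega_\gamma$ lie in $[\frac12,\frac32]$. Condition on such colourings. Define the $k\times k$ matrices
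$$\mathbf Z_{ij}=n\sum_{\gamma:i\to j}\omega_\gamma X_\gamma,\qquad\mathbf M_{ij}=\lambda^{-1}(\pi_{x_i}\pi_{x_j})^{-1/2}\Psi_{x_ix_j}.$$
The entries of $\mathbf M_{ij}$ are bounded by $1/\pi_0$. Put $U=\sum_{i,j}\langle\mathbf Z_{ij},\mathbf M_{ij}\rangle$ and $V=\sum_{i,j}\|\mathbf Z_{ij}\|_F^2$.

**Mean of $U$.** By (7), for a path $\gamma$ from $i$ to $j$,
$$\mathbb E\langle X_\gamma,\mathbf M_{ij}\rangle=n^{-\ell}\operatorname{tr}(\Psi/\lambda)^{\ell+1}\in[n^{-\ell},k^2n^{-\ell}],$$
because $\Psi$ is symmetric and $\ell+1$ is even. There are $(1-o(1))n^{\ell+1}$ paths, so $\mathbb EU\ge(\frac12-o(1))n^2$.

**Variance of $U$.** Vertex-disjoint paths give independent terms. Intersecting pairs have connected union, so by (10) their joint moments sum to at most $n^{1+o(1)}$. There are at most $(\ell+1)^2n^{2\ell+1}$ such pairs, so the products of their means obey the same bound. Hence $\operatorname{Var}U\le n^{3+o(1)}$.

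**Mean of $V$.** Call two paths with the same start and the same end a *couple*. We bound the total weight of the shapes of couples.

- If $\xi=-1$, the union is a tree, so the paths coincide and $u=\ell$. By (10), the weight is at most $n^{1+o(1)}\theta^\ell=o(1)$.
- If $\xi=0$, the union has one cycle. The paths share their first $t_1$ and last $t_2$ edges, and follow the two arcs of the cycle in between. The pair $(t_1,t_2)$ determines the shape, $s\le4$, and $u=t_1+t_2$. The weight is at most $C\sum_{t_1,t_2\ge0}\theta^{t_1+t_2}\le C$.
- If $\xi\ge1$, the weight is $o(1)$ by (10).

Thus $\mathbb EV\le Cn^2$.

**Variance of $V$.** Only pairs of couples that share a vertex contribute, and their union is connected. Shapes with $\xi\ge1$ have total weight at most $n^{-1+o(1)}$.

If $\xi\le0$, we claim that $u\ge\ell$. This is clear if the two paths of either couple coincide. Otherwise each couple contains the unique cycle, and its two paths agree outside that cycle. Every edge is then traversed at least twice, so $u\ge2\ell$. By (10), these shapes have total weight at most $n^{1+o(1)}\theta^\ell\le n^{-1+o(1)}$.

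Finally, two couple shapes with $v$ and $v'$ vertices have at most $vv'n^{v+v'-1}$ intersecting realizations. The products of means therefore sum to $O(\ell^2/n)$. Restoring the factor $n^4$ gives $\operatorname{Var}V\le n^{3+o(1)}$.

**Conclusion.** By Chebyshev's inequality, whp $U\ge n^2/4$ and $V\le Cn^2$. For some $(\alpha,\beta)$, the $n\times n$ matrices of $(\alpha,\beta)$ entries then satisfy
$$\langle\mathbf Z^{\alpha\beta},\mathbf M^{\alpha\beta}\rangle\ge\frac{n^2}{4k^2}\ge cn\|\mathbf Z^{\alpha\beta}\|_F.$$
Put $g=F_{\alpha\beta}$, so $\|g\|_2\le C\sigma$. By (5),
$$\mathbf M^{\alpha\beta}_{ij}=(1-\tau)(\rho/\lambda)\,M^g_{ij}+O(1/n),$$
and $\rho/\lambda\le2$ by (6). Since $\mathbf Z^{\alpha\beta}$ is a positive multiple of a path matrix, we have a witness. ∎

### A.5 Proof of Theorem 3

Take $F=S$, no held-out pairs, and $\omega_\gamma=1$. Balance gives $w=1$, $\|S\|_{\rm op}\le1$ and $\lambda=r=\rho$, so (6) holds. The statistic $V$ has coordinate degree at most $2\ell$. Under (1), Cauchy–Schwarz gives $\mathbb EV\ge(\mathbb EU)^2/(Cn^2)\ge cn^2$, and $\operatorname{Var}V\le n^{3+o(1)}$.

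Under i.i.d. observations with law $P$, the bound (8) still holds, and a segment traversed once has mean zero. The variance bound is therefore unchanged. Only coinciding couples contribute to the mean, so $\mathbb EV=o(n^2)$. Thus $V$ strongly separates the two laws. ∎

## B Proof of Lemma 2

Use the candidate $F$ built from $G^{\rm s}$. By (5), $\|F-S\|_2\le\zeta\sigma/2<\|d\|_2/2$. Hence
$$\mathbb E_P\langle d,F\varphi\rangle\ge\|d\|_2^2/2\ge\zeta^2\sigma^2/2.$$
Some entry $g=F_{\alpha\beta}$ therefore has $|\mathbb E_P[g\,d_\alpha]|\ge c\sigma^2$, and $\|g\|_2\le C\sigma$. Put
$$\mu_a=\sigma^{-2}\sum_b\pi_b\,m_g(a,b)=\sigma^{-2}\pi_a^{-1/2}\,\mathbb E_P[g\,d_a].$$
Then $|\mu_\alpha|\ge c$ and $\max_a|\mu_a|\le C$.

Condition on labels whose frequencies in both halves of $[n]$ are $\pi+o(1)$, which holds whp. For $i\le n/2$, let $z_i=\rho^{-1}\sum_{v>n/2}(F_{iv})_{\alpha\beta}$. These variables are independent, and by (5) their means are $(1-\tau)\mu_{x_i}/2+o(1)$. Each is a sum of independent bounded terms with total variance at most $C\rho^{-2}n\|g\|_2^2\le C$. Their fourth moments are therefore bounded.

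By Chebyshev's inequality, whp $\sum z_i^2\le Cn$ and $\sum z_i\mu_{x_i}\ge cn$. Also $\sum_jM^g_{ij}=n(\mu_{x_i}+o(1))$. The degree matrix thus satisfies $\langle Z,M^g\rangle\ge c\rho n^2$ and $\|Z\|_F\le C\rho n$. ∎

## C Proofs of Lemmas 3 and 4

### C.1 Proof of Lemma 3

By (4), the entries of $M=M^g$ are bounded by a constant $C_1$. Its nuclear norm is therefore at most $\sqrt kC_1n$. Write $Z=\sum_ps_pu_pv_p^{\mathsf T}$ and $a_p=u_p^{\mathsf T}Mv_p$. Then $\sum|a_p|\le\sqrt kC_1n$, while the witness inequality and Cauchy–Schwarz give $\sum a_p^2\ge c^2n^2$. Some $p$ thus has $|a_p|\ge c_1n$, for a constant $c_1>0$.

Put $\bar u=\sqrt n\,u_p$ and $\bar v=\sqrt n\,v_p$, so that $|\bar u^{\mathsf T}M\bar v|\ge c_1n^2$. Both vectors have $\ell_1$ norm at most $n$. Truncating their coordinates at $\pm L$, with $L=4C_1/c_1$, moves each by at most $n/L$ in $\ell_1$. This changes the bilinear form by at most $2C_1n^2/L=c_1n^2/2$.

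The truncation of $\bar u$ equals $\int_0^L(\mathbf 1_{\{\bar u>t\}}-\mathbf 1_{\{\bar u<-t\}})\,dt$, and likewise for $\bar v$. Some pair of level sets therefore has $|\mathbf 1_A^{\mathsf T}M\mathbf 1_{A'}|\ge c_1n^2/(8L^2)$. ∎

### C.2 Proof of Lemma 4

By Hoeffding's inequality and a union bound over $4^n$ pairs of sets, whp
$$\big||H\cap(A\times A')|-\tau|A||A'|\big|\le Cn^{3/2}\quad\text{for all }A,A'\subseteq[n].\tag{11}$$
Whp also $|\Omega_a|=(1+o(1))\pi_an$ for every $a$. Condition on such $x$ and $H$, on the colourings, and on the observations outside $H$. This fixes $\mathcal L$. The held-out observations remain independent across unordered pairs, with laws $P_{x_ix_j}$. All $g\in\mathcal G$ are bounded by $2/\pi_0$.

By (11), the sum in the denominator of $\Delta$ has mean $(\tau+o(1))n^2\|g\|_2^2$. Bernstein's inequality places the denominator in $[c\nu_g,C\nu_g]$, except with probability $2e^{-cn}$.

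The coefficients $\mathbf 1_A(i)-\hat p$ in the numerator sum to zero. The mean of the sum is therefore
$$\sum_{(i,j)\in H,\ j\in A'}(\mathbf 1_A(i)-\hat p)\,m_g(x_i,x_j).$$
By (11), replacing $\hat p$ with $|A|/n$ changes this by at most $Cn^{3/2}\max|m_g|$. Splitting by communities and using (11) again shows that the mean is $\tau\Gamma+O(n^{3/2}\max|m_g|)$. By (4), the error is at most $C\nu_g\sqrt\rho$.

The variance of this sum is at most $Cn^2\|g\|_2^2\le C\nu_g^2$. By Bernstein's inequality, it deviates from its mean by more than $\nu_g\log n$ with probability at most $2e^{-c\log^2n}$. A union bound over the polynomially many triples completes the proof. ∎

## D Proof of Lemma 5

After tie-breaking, the distribution function of $P$ maps the observations to $(0,1)$. It preserves their order and makes $P$ uniform. Piecewise monotone functions remain piecewise monotone. We work in these coordinates, which the algorithm does not need to know.

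**Cells.** Let $n_0\sim n^{1.8}/2$ be the number of reserved observations, and $N=\lceil n^{3/2}\rceil$. Cut $(0,1)$ into $N$ cells at the order statistics of ranks $\lfloor jn_0/N\rfloor$.

Given typical labels, the reserved observations are independent, and their average law has density $1+o(1)$. Divide $(0,1)$ into $8N$ equal intervals. By Chernoff's bound, whp each contains between $\frac12$ and $\frac32$ times $n_0/(8N)$ observations. Each cell contains $(1+o(1))n_0/N$ observations, so its length lies in $[1/(4N),4/N]$.

**The dictionary.** Number a run of consecutive cells $1,\dots,J$, starting from either end. Group the indices into blocks on which $\lfloor\log_{1+\kappa}j\rfloor$ is constant. An *elementary function* is supported on such a run and has constant sign. Its modulus is nonincreasing in $j$ and constant on blocks. The modulus takes the value $0$ or values $\pi_0^{-1}(1+\kappa)^{-t}\ge1/n$ with $t$ a nonnegative integer.

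There are $O(\kappa^{-1}\log n)$ blocks and as many values. The number of nonincreasing assignments is thus $2^{O(\kappa^{-1}\log n)}$, and there are $n^{O(1/\kappa)}$ elementary functions. Let $\mathcal D$ consist of the sums of at most $2B$ elementary functions with disjoint supports.

**Approximation.** Split $(0,1)$ into at most $2B$ intervals on which $f$ has constant sign and $|f|$ is monotone. Set $h=0$ on the at most $2B$ cells not contained in one of them, at a cost $CB/N$.

Number the cells inside one interval so that $|f|$ is nonincreasing. Let $f_j$ be the infimum of $|f|$ on cell $j$, and $f_0=1/\pi_0$. Let $j'\le(1+\kappa)j$ be the last index of the block of $j$. On cell $j$, give $h$ the sign of $f$, and as modulus $h_j$ take $f_{j'}$ rounded down to an allowed value. Then
$$0\le h_j\le|f|\le f_{j-1}\ \text{ on cell }j,\qquad h_j^2\ge(1+\kappa)^{-2}\big(f_{j'}^2-4n^{-2}\big).$$
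Let $\bar f(t)=f_{\lceil t\rceil}$ on $(0,J]$, and $\bar f=0$ beyond $J$. By monotonicity,
$$\sum_{j=1}^Jf_{j'}^2\ge\int_1^{J+1}\bar f((1+\kappa)t)^2\,dt\ge\frac{1}{1+\kappa}\Big(\sum_{j=1}^Jf_j^2-2f_0^2\Big).$$
The squared error on this run is therefore at most
$$\frac4N\sum_{j=1}^J\big(f_{j-1}^2-h_j^2\big)\le\frac{12\kappa}{N}\sum_{j=1}^Jf_j^2+Cn^{-3/2}\le48\kappa\int_{\rm run}f^2+Cn^{-3/2}.$$
Summing over the runs proves the lemma. ∎
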